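\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,microtype}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\rD}{{\rm D}}
\newcommand{\bD}{{\bf D}}
\newcommand{\e}{{\rm e}}
\newcommand{\U}{{\rm U}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Stab}{Stab}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{\large\bf A Short Computation of the $\U(3)$-polynomial Invariants\\ of Elliptic Surfaces}
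\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daemi and Xie computed the rank three Donaldson invariants of the elliptic surfaces $E(n)$, confirming a prediction of Mari\~no and Moore. We give a shorter proof of their theorem, for all $n\geq2$ and all bundles. It rests on a product formula along the 3-torus and one relation for spheres of self-intersection $-3$, both of which are proved here. It needs no Floer homology groups, and only the first terms of the blowup formula. The two constants in the theorem are determined along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Elliptic surfaces are the standard test for any method of computing Donaldson invariants. In rank two they were studied by means of stable bundles \cite{FM} and by cutting along 3-tori \cite{MMr}, and the full answer was found in \cite{KM1,FS2,Li}. In higher rank, Mari\~no and Moore predicted the answer on physical grounds \cite{MM}, and the invariants themselves were constructed by Kronheimer \cite{Kr} and Culler \cite{Cu}.

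The central theorem of Daemi and Xie's paper \cite{DX} establishes the prediction in rank three for the simply connected elliptic surfaces $E(n)$ without multiple fibers. From it they go on to a formula for certain surfaces of general type, an excision theorem, and a sutured instanton homology, which was developed further by Daemi, Iida and Scaduto \cite{DIS}. This article gives a simpler proof of the theorem on elliptic surfaces. We do not revisit its applications.

\subsection{Motivation}

Let $f$ be the fiber of $E(n)$ and let $w$ be the first Chern class of the bundle. The proof in \cite{DX} has three stages. For $E(2)$, it uses a calculation on the 4-torus from Xie's thesis, Culler's three identities for $(-2)$-spheres, and Culler's blowup formula, which is characterized by a system of non-linear differential equations. For $E(3)$, it uses relations of degrees $4$, $8$ and $10$ for $(-3)$-spheres. For larger $n$, Fukaya--Floer homology handles the case $w\cdot f\not\equiv0$ mod $3$. The case $w\cdot f\equiv0$ is the hardest. It requires a Floer group and a gluing theorem for the Brieskorn sphere $\Sigma(2,3,23)$, and hence the gradings of its $52$ non-trivial flat $\SU(3)$-connections.

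The final formula, however, treats the three residues of $w\cdot f$ alike. We shall see that a proof which also treats them alike can dispense with most of these ingredients.

\subsection{Statement of Results}

For a connected 4-manifold $X$, let $\A(X)$ be the polynomial algebra generated by two point classes $a_2,a_3$ and by symbols $\Gamma_{(2)},\Gamma_{(3)}$ which are linear in $\Gamma\in H_2(X)$. These generators have degrees $4,6,2,4$. If $X$ is closed and simply connected with $b^+(X)\geq2$, then each $w\in H_2(X,\Z)$ has a $\U(3)$-polynomial invariant $\rD_{X,w}:\A(X)\to\C$. In the terminology of \cite{DX}, $X$ has {\it simple type} if
\[
 \rD_{X,w}(a_2^3z)=27\,\rD_{X,w}(z),\qquad \rD_{X,w}(a_3z)=0
\]
for all $w$ and $z$. Put $\widehat\rD_{X,w}(z)=\rD_{X,w}((1+\frac{a_2}{3}+\frac{a_2^2}{9})z)$ and $Q(\Gamma)=\Gamma\cdot\Gamma$.

\begin{theorem}\label{main}
For every $n\geq2$ the surface $E(n)$ has simple type, and for all $w\in H_2(E(n),\Z)$ and $\Gamma,\Lambda\in H_2(E(n))$,
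\[
 \widehat\rD_{E(n),w}(\e^{\Gamma_{(2)}+\Lambda_{(3)}})=
 \e^{\frac{Q(\Gamma)}2-Q(\Lambda)}
 \Big[\hbar_1\cosh(\sqrt3\,f\cdot\Gamma)-2\hbar_2\cos\Big(\sqrt3\,f\cdot\Lambda-\frac{2\pi}3\,w\cdot f\Big)\Big]^{n-2}.
\]
Here $(\hbar_1,\hbar_2)=\varepsilon\cdot(\frac23,\frac13)$, where $\varepsilon=\pm1$ is independent of $n$ and $w$.
\end{theorem}

We prove this as an identity of power series in $(\Gamma,\Lambda)$. The right side is entire, so the left side converges. The statement contains Theorem 1 (the $K3$ surface) and Theorem 2 of \cite{DX}, where the constants are shown to be rational with sum $\pm1$. The values $\frac23$ and $\frac13$ are announced there, with the proof deferred to another paper. The sign $\varepsilon$ is $+1$ for complex orientations of the moduli spaces (Remark \ref{sign}).

Three observations shorten the proof.
\begin{enumerate}
\item The product formula for a fiber sum does not need $w\cdot f\not\equiv0$. It is enough that $w$ pair non-trivially with {\it some} torus in the neck $f\times S^1$. After a diffeomorphism this holds unless $w$ is a multiple of $f$ mod $3$. This removes $\Sigma(2,3,23)$ from the argument.
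\item When the degree $4$ relation for a $(-3)$-sphere is written for all three residues at once, it becomes a closed linear system of differential equations. The same system governs $E(3)$ and the blowup of $E(2)$, and on the blowup it determines its own coefficients. This replaces the other sphere relations, the full blowup formula and the calculation on the 4-torus.
\item One initial value of the system is zero, because a certain bundle over the product of a torus and a pair of pants has no flat connection. This gives $\hbar_1=2\hbar_2$.
\end{enumerate}

No result of \cite{DX} is assumed, but several ideas come from there: the degree $4$ relation, the use of LeBrun's metric in proving it, the marked points and square-zero variables of Subsection \ref{torus-proof}, and the blowup argument of Subsection \ref{En}, which is applied there to the $K3$ surface. Cutting along a 3-torus with a non-trivial bundle appears in \cite{MMr} and, in higher rank, in \cite{Kr}. The treatment of surfaces crossing a neck is due to Fukaya \cite{Fu} and Braam and Donaldson \cite{BD}. Relations from negative spheres originate with Ruberman and with Fintushel and Stern \cite{FS2,FS3}. The use of the diffeomorphism group follows Friedman and Morgan \cite{FM}.

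\subsection{Outline of Contents}

Section \ref{background} lists the known facts that we use and states three gluing results. Section \ref{computing} deduces Theorem \ref{main} from them. The gluing results are proved in Section \ref{gluing}, and Section \ref{questions} raises a question about higher rank.

Manifolds are smooth and oriented, and homology has complex coefficients unless another ring is shown. Closed 4-manifolds are assumed to be simply connected with $b^+\geq2$, and we identify classes with their Poincar\'e duals. Congruences are mod $3$ unless stated otherwise. For a subspace $V\subset H_2(X)$, the subalgebra $\A(V)$ is generated by $a_2$, $a_3$ and the classes in $V$.

\section{Polynomial Invariants and Gluing Formulas}\label{background}

\subsection{Known Properties of the Invariants}

The definition of $\rD_{X,w}$ and the analysis behind it are recalled in Subsection \ref{necks}. For now we need the following facts.
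\begin{itemize}
\item[(F1)] \cite{Kr,Cu} The functional $\rD_{X,w}$ is natural for orientation preserving diffeomorphisms and depends only on $w$ mod $3$. Also $\rD_{X,-w}(1)=\rD_{X,w}(1)$. For homogeneous $z$, we have $\rD_{X,w}(z)=0$ unless
\[
 \deg z\equiv-4\,w\cdot w-4(\chi(X)+\sign(X))\pmod{12}.
\]
\item[(F2)] \cite{Kr,Cu} Let $\hat X$ be the blowup of $X$, with exceptional class $E$. For $w\in H_2(X,\Z)$ and $z\in\A(X)$,
\[
 \rD_{\hat X,w}(z)=\rD_{\hat X,w\pm E}(E_{(2)}^2z)=\rD_{X,w}(z),\qquad
 \rD_{\hat X,w\pm E}(z)=\rD_{\hat X,w\pm E}(E_{(2)}z)=0.
\]
When $w\equiv0$, the identity involving $E_{(2)}^2$ is the definition of $\rD_{X,w}$.
\item[(F3)] \cite{Kr} There is a class $w\not\equiv0$ on the $K3$ surface $E(2)$ with $\rD_{E(2),w}(1)=1$.
\item[(F4)] \cite[Theorem 8]{Lo} For $n\geq2$, every isometry of $H_2(E(n),\Z)$ which has real spinor norm one and fixes the canonical class $K=(n-2)f$ is induced by an orientation preserving diffeomorphism.
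\end{itemize}

\subsection{Splittings along 3-tori}

Let $Y$ be a 3-torus. Fix oriented circles $\gamma,\ell\subset Y$ and a 2-torus $T\subset Y$ with $\gamma\cdot T=1$. A {\it half} is a quadruple $P=(X,w,s,z)$, where $X$ is a compact connected 4-manifold with boundary $Y$, the surfaces $w,s\subset X$ have boundaries $\gamma,\ell$, and $z\in\A(X)$. An {\it opposite half} $P'=(X',w',s',z')$ is defined in the same way with the boundary orientations reversed. If $X\cup X'$ is simply connected with $b^+\geq2$, put
\[
 \langle P,P'\rangle=\sum_{j=0}^2\rD_{X\cup X',\,(w\cup w')+jT}\big(zz'\,\e^{x(s\cup s')_{(2)}+y(s\cup s')_{(3)}}\big)\in\C[\![x,y]\!].
\]

\begin{prop}\label{product}
Fix $m\geq0$ and finitely many halves $P$ and opposite halves $P'$. There is a commutative ring containing $\C[x,y]/(x^{m+1},y^{m+1})$, with elements $\psi(P)$ and $\psi(P')$, in which $\langle P,P'\rangle=\psi(P)\psi(P')$ whenever the left side is defined. If $m=0$ and all $z,z'$ equal $1$, these elements are integers.
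\end{prop}

Since $m$ is arbitrary, we obtain the following identity whenever its four terms are defined:
\begin{equation}\label{exchange}
 \langle P_1,P_1'\rangle\,\langle P_2,P_2'\rangle=\langle P_1,P_2'\rangle\,\langle P_2,P_1'\rangle.
\end{equation}

The next result is needed only to find the ratio $\hbar_1:\hbar_2$.

\begin{prop}\label{pants}
Let $\Pi$ be a pair of pants, and let $X$ be a closed 4-manifold obtained by capping off the three boundary components of $W=T^2\times\Pi$ separately. Suppose $w|_W=e_1e_1'+e_2e_2'$, where $\{e_i\}$ and $\{e_i'\}$ are bases of $H^1(T^2,\Z)$ and $H^1(\Pi,\Z)$. Then $\rD_{X,w}(1)=0$.
\end{prop}

\subsection{Spheres of Negative Self-intersection}

For a class $S\in H_2(X)$, define an element of degree $4$ by
\[
 R_S=\tfrac12S_{(2)}^2+\tfrac12S_{(3)}+\tfrac13a_2.
\]
Part (i) below consists of three low order coefficients of Culler's blowup formula. Part (ii) is the degree $4$ relation of \cite[Section 2.4]{DX}, in the generality that we need.

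\begin{prop}\label{spheres}
{\rm(i)} If $w\not\equiv0$ is a class on a closed 4-manifold $X$, then
\[
 \rD_{\hat X,w}(E_{(2)}^2)=\rD_{\hat X,w}(E_{(3)}^2)=\rD_{\hat X,w-E}(R_EE_{(3)})=0.
\]
{\rm(ii)} There is a universal constant $c$ with the following property. Let $S\subset X$ be an embedded $(-3)$-sphere with simply connected complement. Suppose that $w\cdot S\equiv1$, and that $w\cdot u\not\equiv0$ for some integral class $u\in S^\perp$. Then
\[
 \rD_{X,w}(R_Sz)=c\,\rD_{X,w-S}(z)\qquad\text{for all } z\in\A(S^\perp).
\]
\end{prop}

We apply (ii) to two kinds of spheres, with either orientation. One is a section of $E(3)$. The other represents $\tau+E$ in $\hat X$, where $\tau$ is a $(-2)$-sphere in $X$; it is obtained by blowing up a point of $\tau$ and orienting $E$ suitably. Both complements are simply connected, because the meridian bounds a disc in a singular fiber or in the exceptional sphere.

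\section{Computing the Invariants}\label{computing}

\subsection{Symmetries of $E(n)$}

We refer to \cite{GS} for the topology of $E(n)$. Let $\sigma$ be a section, so $\sigma\cdot\sigma=-n$ and $\sigma\cdot f=1$. The orthogonal complement $L$ of $\{f,\sigma\}$ in $H_2(E(n),\Z)$ is a sum of $n$ copies of $-E_8$ and $2n-2$ hyperbolic planes. Let $G$ be the stabilizer of $K$ in the complex group $\SO(H_2(E(n)))$.

Call $w$ {\it special} if $n=2$ and $w\equiv0$, or if $n\geq3$ and $w$ is congruent to a multiple of $f$. Call it {\it general} otherwise.

\begin{lemma}\label{symmetry}
Let $X$ be $E(n)$ or its blowup, and let $w\in H_2(E(n),\Z)$.
\begin{itemize}
\item[(i)] The functional $\rD_{X,w}$ is $G$-invariant.
\item[(ii)] For general $w$, it depends only on the residues of $w\cdot w$ and $w\cdot f$. If $n=2$, it depends only on the first of these.
\item[(iii)] Let $V\subset L\otimes\C$ be a non-degenerate subspace of dimension at least $2$. A $G$-invariant functional on $\A(E(n))$ is determined by its restriction to $\A(\C\sigma\oplus V)$, and for $n=2$ by its restriction to $\A(V)$.
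\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be a unipotent isometry of $H_2(E(n),\Z)$ fixing $K$. By (F4) it comes from a diffeomorphism, which may be assumed to fix a ball and so passes to the blowup. In the identity $\rD_{X,w}(t^kz)=\rD_{X,t^{-k}w}(z)$, the left side is polynomial in $k$ and the right side is periodic. Both are therefore constant. Thus $\rD_{X,tw}=\rD_{X,w}$, and this functional is invariant under the complex one-parameter group through $t$. Examples of such isometries are the Eichler transvections
\[
 t_{e,u}=\exp(e\wedge u):\ v\longmapsto v+(v\cdot e)u-(v\cdot u)e-\tfrac12(u\cdot u)(v\cdot e)e,
\]
where $e,u$ lie in the even lattice $K^\perp$ and $e\cdot e=e\cdot u=0$. The elements $e\wedge u$ generate the Lie algebra $\Lambda^2K^\perp\otimes\C$ of the connected group $G$. This proves (i).

For (ii), we use transvections to bring $w$ mod $3$ to a form determined by the stated residues. In an even unimodular lattice with two orthogonal hyperbolic planes, any two primitive vectors of the same square are related by a product of transvections \cite[Proposition 3.3]{GHS}. Every non-zero residue class contains a primitive vector, so it can be moved to $e+me'$, where $e,e'$ is a fixed hyperbolic pair. This settles $n=2$. For $n\geq3$, write $w=d\sigma+kf+u$ with $u\in L$. If $d\not\equiv0$, a transvection $t_{f,u'}$ makes $u\equiv0$, and then $w\cdot w$ determines $k$ mod $3$. If $d\equiv0$, then $u\not\equiv0$. A transvection $t_{f,u'}$ now makes $k\equiv0$, and we move $u$ to $e+me'$ inside $L$.

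For (iii), note that $\A(E(n))$ is spanned by the elements $a_2^ia_3^j\Gamma_{(2)}^k\Lambda_{(3)}^l$. Pairs of vectors in $V$ realize all Gram matrices. So, given $\Gamma,\Lambda$, there are $\Gamma_0,\Lambda_0$ in $\C\sigma\oplus V$ (in $V$ if $n=2$) such that $(K,\Gamma,\Lambda)$ and $(K,\Gamma_0,\Lambda_0)$ have the same Gram matrix. For generic $(\Gamma,\Lambda)$, Witt's theorem puts the two pairs in the same $G$-orbit.
\end{proof}

For $d\in\Z/3$, choose general classes $w_0,w_1,w_2$ with $w_i\cdot f\equiv d$ and $w_i\cdot w_i\equiv i$, and set
\[
 \bD_{n,d}=\rD_{E(n),w_0}+\rD_{E(n),w_1}+\rD_{E(n),w_2}.
\]
By the lemma, this does not depend on the choices, and $\bD_2:=\bD_{2,d}$ does not depend on $d$. By (F1), the three summands are supported in the three classes of degrees $0,4,8$ mod $12$, in some order. In particular (F3) gives $\bD_2(1)=1$.

\subsection{Structure of the Invariants}

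Let $X_k$ be the complement of a neighborhood of a regular fiber in $E(k)$, for $k\geq1$. Then $E(k+l)=X_k\cup X_l'$, where the prime marks the second piece, and the pieces meet along $Y=f\times S^1$. Let $\ell=\sigma\cap Y$. Given $d$, choose a circle $\gamma\subset Y$, primitive in homology, with $\gamma\cdot f\equiv d$, and a torus $T\subset Y$ with $\gamma\cdot T=1$. This is possible for $d=0$ as well: take $\gamma$ inside the fiber.

Since $X_k$ is simply connected, $\gamma$ bounds a surface in it. This surface, the disc $\sigma\cap X_k$ and an element $z\in\A(X_k)$ define a half $P_k(z)$. Define $P_l'(z')$ similarly. If $w$ is the glued class, then $w\cdot T=1$ and $f\cdot T=T\cdot T=0$. Hence the three classes $w+jT$ are general and have distinct squares mod $3$, and
\[
 \langle P_k(z),P_l'(z')\rangle=\bD_{k+l,d}(zz'\,{\bf e}),\qquad\text{where } {\bf e}=\e^{x\sigma_{(2)}+y\sigma_{(3)}}.
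\]
The piece $X_1$ contains a $(-E_8)$-configuration of spheres disjoint from $\sigma$. Let $V$ be their span, and let $V'$ be the corresponding subspace for $X_1'$.

\begin{prop}\label{structure}
There are constants $\lambda,\alpha,\beta$ and power series $g_d(x,y)$, even in $x$, such that for all $n\geq2$ and $d\in\Z/3$,
\begin{gather*}
 \bD_{n,d}(a_2z)=\lambda\bD_{n,d}(z),\qquad \bD_{n,d}(a_3z)=0,\\
 \bD_{n,d}(\e^{\Gamma_{(2)}+\Lambda_{(3)}})=\e^{\alpha Q(\Gamma)+\beta Q(\Lambda)}\,g_d(f\cdot\Gamma,f\cdot\Lambda)^{n-2}.
\end{gather*}
\end{prop}

\begin{proof}
Let $n=2$. At $x=y=0$, identity \eqref{exchange} and $\bD_2(1)=1$ give
\begin{equation}\label{character}
 \bD_2(zz')=\bD_2(z)\bD_2(z')\qquad\text{for } z\in\A(V),\ z'\in\A(V').
\end{equation}
Put $\lambda=\bD_2(a_2)$. We have $\bD_2(a_3)=0$, since $a_3$ has degree $6$. Taking $z=a_r$ and using Lemma \ref{symmetry}(iii) proves the first two identities. By invariance under $G=\SO(22,\C)$, the series $\bD_2(\e^{\Gamma_{(2)}+\Lambda_{(3)}})$ is a power series $\Phi$ in $(Q(\Gamma),\Gamma\cdot\Lambda,Q(\Lambda))$. Now \eqref{character} says that $\Phi(u+u')=\Phi(u)\Phi(u')$, so $\Phi$ is the exponential of a linear form. This form has no term $\Gamma\cdot\Lambda$, because $\Gamma_{(2)}\Lambda_{(3)}$ also has degree $6$. This defines $\alpha$ and $\beta$ and completes the case $n=2$.

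For any $n$, write $\bD_{n,d}({\bf e})=\e^{-n(\alpha x^2+\beta y^2)}g_{n,d}(x,y)$. The series $g_{n,d}$ is even in $x$, since only degrees divisible by $4$ contribute. Applying \eqref{exchange} to $E(n)=X_{n-1}\cup X_1'$ and $E(2)=X_1\cup X_1'$, we get
\[
 \bD_{n,d}(z'{\bf e})\,\bD_2({\bf e})=\bD_{n,d}({\bf e})\,\bD_2(z'{\bf e})\qquad\text{for } z'\in\A(V').
\]
As $\bD_2$ is known, this gives all three identities on $\A(\C\sigma\oplus V')$, with $g_{n,d}$ in place of $g_d^{n-2}$. They hold everywhere by Lemma \ref{symmetry}(iii). Finally, for $n\geq3$ we apply \eqref{exchange} to $E(n)=X_{n-2}\cup X_2'$ and $E(2)=X_1\cup X_1'$. This gives $g_{n,d}=g_{n-1,d}\,g_{3,d}$, so we may take $g_d=g_{3,d}$.
\end{proof}

\subsection{Invariants of $E(2)$ and Its Blowup}

In this subsection $\hat X$ is the blowup of $E(2)$. For $d\in\Z/3$, define a functional $B_d$ and a series $h_d$ by
\[
 B_d=\sum_{j=0}^2\rD_{\hat X,\sigma+jf+dE},\qquad
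 B_d(\e^{xE_{(2)}+yE_{(3)}})=\e^{-\alpha x^2-\beta y^2}h_d(x,y).
\]

\begin{lemma}\label{system-lemma}
Put $\nu=6\alpha-\frac23\lambda$. Both $(g_d)$ and $(h_d)$ are solutions of the system
\begin{equation}\label{system}
 \partial_y\phi_d=c(\phi_{d-1}-\phi_{d+1}),\qquad
 \partial_x^2\phi_d=\nu\phi_d+c(\phi_{d-1}+\phi_{d+1}),\qquad d\in\Z/3.
\end{equation}
\end{lemma}

\begin{proof}
On $E(3)$, take $w=d\sigma\pm f+u$ with $u\in L\setminus3L$, so that $w\cdot\sigma\equiv\pm1$. Apply Proposition \ref{spheres}(ii) to $S=\pm\sigma$, and sum over three choices of $u$ with distinct squares mod $3$. The result is
\[
 \bD_{3,d}(R_{\pm\sigma}\,\e^{\Gamma_{(2)}+\Lambda_{(3)}})=c\,\bD_{3,d\mp1}(\e^{\Gamma_{(2)}+\Lambda_{(3)}})\qquad\text{for }\Gamma,\Lambda\in\sigma^\perp.
\]
Inserting $\sigma_{(2)}$ or $\sigma_{(3)}$ amounts to differentiating in $\Gamma$ or $\Lambda$ in the direction $\sigma$. Since $f$ pairs non-trivially with $\sigma^\perp$, Proposition \ref{structure} turns the last equation into
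\begin{equation}\label{pm}
 \tfrac12(\partial_x^2-6\alpha)g_d\pm\tfrac12\partial_yg_d+\tfrac\lambda3g_d=c\,g_{d\mp1}.
\end{equation}
The difference and the sum of these two equations are \eqref{system}.

For $\hat X$, let $\tau$ be one of the $(-2)$-spheres spanning $V$, and place the blowup in $X_1'$. Identity \eqref{exchange}, with $\gamma=\ell$ and $T=f$, shows that for every integer $k$,
\begin{equation}\label{blowup-product}
 \sum_{j=0}^2\rD_{\hat X,\sigma+jf+k\tau+dE}(zz')=\bD_2(z)B_d(z')\qquad\text{for } z\in\A(\C\tau),\ z'\in\A(\C E).
\end{equation}
So, on the plane spanned by $\tau$ and $E$, the functional on the left has the series
\[
 \e^{\alpha Q(\Gamma)+\beta Q(\Lambda)}\,h_d(-E\cdot\Gamma,-E\cdot\Lambda),
\]
and $a_2$ acts by $\lambda$. Choose $k$ with $-2k-d\equiv\pm1$ and apply Proposition \ref{spheres}(ii) to $S=\pm(\tau+E)$, with $u=f$. The preceding calculation, with $\tau+E$ and $-E$ in the roles of $\sigma$ and $f$, gives \eqref{pm} for $h_d$.
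\end{proof}

\begin{prop}\label{constants}
We have $c=\nu=1$, $\lambda=3$, $\alpha=\frac12$ and $\beta=-1$.
\end{prop}

\begin{proof}
By (F2), $h_0(0)=1$, $h_{\pm1}(0)=0$ and $B_1(E_{(2)}^2)=1$. On the other hand, \eqref{system} gives $B_1(E_{(2)}^2)=\partial_x^2h_1(0)=c$. Hence $c=1$. The system now implies
\[
 \partial_y^2h_d=h_{d-1}+h_{d+1}-2h_d,\qquad \partial_x^2\partial_yh_d=(\nu-1)\partial_yh_d.
\]
Therefore $B_0(E_{(2)}^2)=\nu-2\alpha$ and $B_0(E_{(3)}^2)=-2-2\beta$. Both vanish by Proposition \ref{spheres}(i), so $\nu=2\alpha$ and $\beta=-1$. In the same way,
\[
 B_{-1}(E_{(3)})=-1,\qquad B_{-1}(E_{(3)}^2)=1,\qquad B_{-1}(E_{(2)}^2E_{(3)})=1-\nu+2\alpha=1.
\]
By \eqref{blowup-product}, $B_{-1}(a_2E_{(3)})=-\lambda$. Thus $0=B_{-1}(R_EE_{(3)})=1-\frac\lambda3$, and $\lambda=3$. Finally $2\alpha=\nu=6\alpha-2$ gives $\alpha=\frac12$ and $\nu=1$.
\end{proof}

\subsection{Invariants of $E(3)$}

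\begin{prop}\label{E3}
There is a sign $\varepsilon$ such that
\[
 g_d(x,y)=\frac{2\varepsilon}3\Big(\cosh(\sqrt3\,x)-\cos\Big(\sqrt3\,y-\frac{2\pi d}3\Big)\Big).
\]
\end{prop}

\begin{proof}
The right side solves \eqref{system} with $c=\nu=1$. A solution which is even in $x$ is determined by its value at the origin. It therefore suffices to show that $g_1(0)=g_{-1}(0)=\pm1$ and $g_0(0)=0$. Recall that $g_d(0)=\bD_{3,d}(1)$.

Use Proposition \ref{product} with $m=0$, $\gamma=\ell$ and $T=f$, and abbreviate $P_k(1)$ to $P_k$. Let $P_0'$ be the opposite half $f\times D^2$, with $w'=s'=\{{\rm pt}\}\times D^2$ and $z'=1$. Both $X_1\cup X_1'$ and $X_2\cup(f\times D^2)$ are $E(2)$, so
\[
 \psi(P_1)\psi(P_1')=\psi(P_2)\psi(P_0')=1.
\]
The four factors are integers. Hence $g_1(0)=\psi(P_2)\psi(P_1')=\pm1$. Replacing $w$ by $-w$ and using (F1) shows that $g_{-1}(0)=g_1(0)$.

Next, $E(3)$ is the union of $W=f\times\Pi$ and three copies of $X_1$. Since $H_1(X_1,\Z)=0$, the class $e_1e_1'+e_2e_2'$ on $W$ extends to a class $w$ on $E(3)$, and $w\cdot f=0$. Choose a torus $T\subset\partial W$ with $w\cdot T=1$ and push it out of $W$. The three classes $w+jT$ compute $\bD_{3,0}$, and Proposition \ref{pants} applies to each. Thus $g_0(0)=0$.
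\end{proof}

\subsection{Invariants of $E(n)$}\label{En}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X=E(n)$. Suppose first that $w$ is general, and put $d=w\cdot f$. Then $\rD_{X,w}$ agrees with $\bD_{n,d}$ in one class of degrees mod $12$ and vanishes in the others. We have shown that $\bD_{n,d}(a_2z)=3\bD_{n,d}(z)$ and $\bD_{n,d}(a_3z)=0$. Since $a_2$ has degree $4$, it follows that $\rD_{X,w}$ satisfies the simple type identities and that $\widehat\rD_{X,w}=\bD_{n,d}$. The formula follows from Propositions \ref{structure}, \ref{constants} and \ref{E3}.

Now let $w=kf$ be special. In $L$, choose a $(-2)$-sphere $\tau$ and a primitive class $\rho$ with $\rho\cdot\rho=\rho\cdot\tau=0$. The class $w+\rho$ is general and has the same pairing with $f$ as $w$. So it is enough to prove that $\rD_{X,w}=\rD_{X,w+\rho}$.

Let $v$ be either $w$ or $w+\rho$. In $\hat X$, the class $\tau-2E$ is orthogonal to $S=\tau+E$, and both pair with $v+\tau$ to give $-2\equiv1$. For $z\in\A(\tau^\perp)\subset\A(X)$, Proposition \ref{spheres}(ii) and (F2) yield
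\[
 \rD_{\hat X,v+\tau}\big(R_S\,(\tau-2E)_{(2)}^2\,z\big)=\rD_{\hat X,v-E}\big((\tau-2E)_{(2)}^2\,z\big)=4\,\rD_{X,v}(z).
\]
For both choices of $v$, the class $v+\tau$ is general, has square $-2$, and is orthogonal to $f$. By Lemma \ref{symmetry}(ii), the left side is the same for both. Hence $\rD_{X,w}$ and $\rD_{X,w+\rho}$ agree on $\A(\tau^\perp)$. They agree everywhere by parts (i) and (iii) of that lemma.
\end{proof}

\begin{remark}\label{sign}
If moduli spaces over K\"ahler surfaces carry their complex orientations, then $\varepsilon=1$. Indeed, $\varepsilon=\rD_{E(3),w}(1)$ for one of the algebraic classes $w=\sigma+jf$. By \cite{Do1}, the moduli space for a Hodge metric consists of stable bundles $\mathcal E$. For a suitable polarization these are stable on the generic fiber \cite[Section 7]{Br}. The canonical bundle is trivial on that fiber, so $H^0({\rm End}_0\,\mathcal E\otimes K)=0$. Thus every point is regular and counts positively.
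\end{remark}

\section{Gluing Theory}\label{gluing}

\subsection{Moduli Spaces and Long Necks}\label{necks}

We recall the construction in \cite{Kr,Cu}, with the signs of \cite{DX}. An {\it instanton} is a $\U(3)$-connection with fixed determinant whose trace-free curvature is anti-self-dual. On a closed manifold, an instanton of energy $\kappa=c_2-\frac13w\cdot w$ has index $12\kappa-4(\chi+\sign)$. If $\Sigma$ is a surface or a point, then $\Sigma_{(r)}$ stands for the cohomology class
\[
 \mu(\Sigma_{(r)})=(-1)^rc_r(\mathbb P)/[\Sigma],
\]
where $\mathbb P$ is the universal $\PU(3)$-bundle and $a_r={\rm pt}_{(r)}$.

The vector bundle $\mathbb E$ associated to $\mathbb P$ by $(\C^3)^{\otimes3}$ has $c_r(\mathbb E)=27c_r(\mathbb P)$ for $r=2,3$. To {\it cut down} a moduli space by $\Sigma_{(r)}$, one adds a marked point $q\in\Sigma$ and requires $28-r$ generic sections of $\mathbb E$ to be linearly dependent at $(A,q)$. For a monomial $z$ and $w\not\equiv0$, the number $\rD_{X,w}(z)$ is the signed count of the zero-dimensional space cut down by all factors of $z$, with weight $(-1)^r/27$ for each factor.

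The sections depend only on the restriction of $A$ to a neighborhood of $\Sigma$, enlarged along loops so that this restriction is irreducible. We call this set the {\it support} of the condition. Supports are chosen in general position, so that the conditions whose supports contain a given point have total degree at most $8$. When a bubble forms, the index drops by at least $12$ and only these conditions can be lost. Therefore {\it each bubble lowers the dimension of a cut-down space by at least $4$}.

Suppose $X=X_1\cup_YX_2$, where all projectively flat connections on $Y$ are non-degenerate. We refer to these simply as flat connections, and write $X_i^+$ for $X_i$ with a cylindrical end. We use the following standard results; see \cite[Chapters 3--5]{Do2} and \cite{MMR}, and \cite{Kr,KM2} for higher rank.
\begin{itemize}
\item {\it Transversality.} There are no reducible instantons on $X_i^+$ if the flat connections on $Y$ are irreducible. The same is true for a generic metric if $b^+(X_i)>0$ and $w$ is non-zero mod $3$ on $H_2(X_i,\Z)$. In either case, a small generic compactly supported holonomy perturbation makes the moduli spaces of bounded energy regular, and generic sections cut them transversely.
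\item {\it Compactness.} As the neck is stretched, a sequence of instantons of fixed energy has a subsequence which converges, away from finitely many bubbles, to a chain of instantons on $X_1^+$, on copies of $\R\times Y$, and on $X_2^+$. Energies add, with a positive integer for each bubble. The same holds for sequences on a single $X_i^+$.
\item {\it Gluing.} Indices add, with an extra term $\dim\Stab(\xi)$ for each junction at a flat connection $\xi$. Let $M_i$ be precompact invariant open sets of regular points in framed moduli spaces on $X_i^+$ with limit $\xi$. For long necks, $M_1\times_{\Stab(\xi)}M_2$ embeds as an open subset of the moduli space of $X$. On compact subsets of $X_i^+$, the glued family converges to the given one. Any sequence converging to a point of the domain eventually lies in the image. In odd rank the orientations are canonical and compatible with gluing.
\end{itemize}
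These statements also apply to ends which are exponentially close to cylindrical. On the closed manifold we may add a further generic perturbation, tending to zero as the neck grows. This changes neither the limits nor the transverse counts.

\subsection{Gluing along 3-tori}\label{torus-proof}

Write $Y=T\times S^1$, with $\gamma$ homologous to the second factor. A flat connection is given by $A,B,C\in\SU(3)$, where $[A,B]=\zeta=\e^{2\pi{\bf i}/3}$ and $C$ commutes with $A$ and $B$. The pair $(A,B)$ is irreducible and unique up to conjugacy, so $C$ is central. Thus there are three flat connections, all irreducible (compare \cite{Kr}). Their complexified adjoint representation is the sum of the eight non-trivial characters of $(\Z/3)^2$, so they are non-degenerate.

Multiplying $C$ by $\zeta$ permutes the three connections cyclically. This operation is induced by an automorphism of the $\PU(3)$-bundle, and regluing by it changes $w$ by $T$, up to sign.

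Give $Y$ a flat metric. For an instanton on $\R\times Y$, the Weitzenb\"ock formula shows that an element of the cokernel of $d_A^+$ is parallel, and hence zero. So no perturbation is needed on the neck.

\begin{proof}[Proof of Proposition \ref{product}]
We may assume that each $z$ is a monomial. Take disjoint parallel copies $\ell_1,\dots,\ell_{2m}$ of $\ell$. In each half, take copies $s_i$ of $s$ in general position, with $s_i$ equal to $[0,\infty)\times\ell_i$ on the end. Put $r_i=2$ for $i\leq m$ and $r_i=3$ for $i>m$. Choose disjoint connected open sets $\Omega_i\supset\ell_i$ in $Y$, each of which carries $\pi_1(Y)$.

By unique continuation, an instanton on the cylinder, on an end, or on a sufficiently long neck is irreducible on each window $(t-1,t+1)\times\Omega_i$. We can therefore choose the sections for $(s_i)_{(r_i)}$ so that, at a marked point $(t,q)\in\R\times\ell_i$, they depend only on the connection in this window and are invariant under translation. Extend them over the compact part of $s_i$ in each half, using only the connection on that half. Make all choices generic for the moduli spaces on the cylinder and on the given halves. They define representatives on every glued manifold with a long neck.

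Fix $I\subset\{1,\dots,2m\}$. Consider the zero-dimensional spaces on $X\cup X'$ cut down by $zz'\prod_{i\in I}(s_i\cup s_i')_{(r_i)}$, for the three classes $(w\cup w')+jT$. Take a sequence of their points with neck length tending to infinity, and pass to a limiting chain. If a marked point leaves every component, add a constant instanton on the cylinder to carry it. Discard the conditions whose supports contain a bubble.

Each component of the limit lies in a transversely cut space, and the dimensions of these spaces add up to at most $-4$ times the number of bubbles. All the dimensions are non-negative. A cylinder component which is non-constant or has a marked point contributes at least $1$, since translation acts freely. Consequently there are no bubbles and no such components. The limit is a pair of isolated cut-down instantons on $X^+$ and $X'^+$, with the marked points divided between them.

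For a half $P$ and a subset $J$, let $\psi_J(P)$ be the weighted count of isolated instantons on $X^+$ cut down by $z\prod_{i\in J}(s_i)_{(r_i)}$, with {\it any} of the three limits. The same dimension count shows that there are finitely many. Any two limits are matched by exactly one of the three regluings, so each pair of instantons on $X^+$ and $X'^+$ glues for exactly one $j$. As $\Z/3$ permutes the flat connections simply transitively, we can orient their determinant lines invariantly, and then signs multiply. Hence
\begin{equation}\label{count}
 \sum_{j=0}^2\rD_{X\cup X',\,(w\cup w')+jT}\Big(zz'\prod_{i\in I}(s\cup s')_{(r_i)}\Big)=\sum_{J\subset I}\psi_J(P)\,\psi_{I\setminus J}(P').
\end{equation}

Embed $\C[x,y]/(x^{m+1},y^{m+1})$ in $\C[t_1,\dots,t_{2m}]/(t_1^2,\dots,t_{2m}^2)$ by $x=\sum_{i\leq m}t_i$ and $y=\sum_{i>m}t_i$. Then $\e^{x\Gamma_{(2)}+y\Gamma_{(3)}}=\prod_i(1+t_i\Gamma_{(r_i)})$ for any class $\Gamma$. If we set $\psi(P)=\sum_J\psi_J(P)\prod_{i\in J}t_i$, the identities \eqref{count} say that $\langle P,P'\rangle=\psi(P)\psi(P')$. When $m=0$ and $z=1$ there are no weights, so $\psi(P)$ is an integer.
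\end{proof}

\begin{proof}[Proof of Proposition \ref{pants}]
We first show that the bundle on $W$ has no flat connection. Otherwise, let $A,B\in\SU(3)$ lift the holonomies along $T^2$. They commute, since $w$ vanishes on $T^2$. By the form of $w$, for every $(i,j)$ there is a loop in $\Pi$ whose holonomy conjugates $(A,B)$ to $(\zeta^iA,\zeta^jB)$. So $(\Z/3)^2$ acts freely on the set of joint eigenvalues of $A$ and $B$. This is impossible, as the set is non-empty and has at most three elements. By Uhlenbeck compactness, the moduli space of energy zero on $W^+$ stays empty after a small perturbation.

The class $w$ is primitive on each component of $\partial W$, so the discussion above applies to all three necks. If $\rD_{X,w}(1)\neq0$, stretching them and counting dimensions produces an instanton of index zero on $W^+$. Now $\chi(W)=\sign(W)=0$. The boundary terms in the index formula \cite{APS} also vanish: the flat adjoint bundle is acyclic, and its $\rho$-invariant is zero because it is preserved by the orientation reversing map $-1$ of the 3-torus. So the index is $12\kappa$, and $\kappa=0$. This is a contradiction.
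\end{proof}

\subsection{Gluing near Negative Spheres}

Let $Z$ be the disc bundle of degree $-p$ over a sphere $S$, with $p\in\{1,3\}$. The corresponding complex line bundle carries a complete scalar-flat K\"ahler metric which is asymptotically locally Euclidean \cite{Le}. It is conformal to an asymptotically cylindrical metric, which we use on $Z^+$. Write $\cO(k)$ for the abelian instanton of degree $k$ on $S$. By the Chern--Weil formula,
\begin{equation}\label{energy}
 \kappa\big(\cO(k_1)\oplus\cO(k_2)\oplus\cO(k_3)\big)=\frac1{6p}\sum_{i<j}(k_i-k_j)^2.
\end{equation}

\begin{lemma}\label{local}
Consider instantons of finite energy on $Z^+$ whose determinant has degree $1$ on $S$. All of them are regular. There is exactly one of least energy, namely $A_0=\cO(1)\oplus\cO\oplus\cO$, and its index is $-4$.

For $p=3$, there are three flat connections $\xi_0,\xi_1,\xi_2$ on $\partial Z$, with isomorphic adjoint bundles. The possible energies are $\frac19+\frac j3$ for integers $j\geq0$. The framed moduli space of this energy has limit $\xi_{j\bmod3}$ and dimension $4j$.
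\end{lemma}

\begin{proof}
An element of the cokernel of $d_A^+$ is a self-dual $L^2$ form $\omega$ with $d_A\omega=0$. These conditions are conformally invariant. A scalar-flat K\"ahler metric has vanishing self-dual Weyl curvature, so the Weitzenb\"ock formula gives $\nabla_A^*\nabla_A\omega=0$. The metric is complete and has infinite volume, so $\omega=0$.

Let $p=3$, and let $\eta$ be the flat limit of $\cO(1)$. The flat connections with determinant $\eta$ are $\xi_j=(\eta\oplus1\oplus1)\otimes\eta^j$. They are the limits of the sums of line bundles with degrees $(1,0,0)$, $(-1,1,1)$ and $(0,-1,2)$, whose energies are $\frac19$, $\frac49$ and $\frac79$ by \eqref{energy}. Energy is non-negative and is determined mod $1$ by the limit. This gives the list of energies and limits. Likewise, for $p=1$ the energies are $\frac13+j$. In both cases $A_0$ has the least energy.

The $\SO(3)$-connection $\R\oplus\cO(1)$ has index $-1$. For $p=1$ this is the usual formula $2-3$. For $p=3$, the orbifold index formula of \cite{FS1} gives
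\[
 \frac23-3+1+\frac23\sum_{k=1}^2\cot^2\frac{\pi k}3\,\sin^2\frac{\pi k}3=-1.
\]
The adjoint bundle of $A_0$ is the sum of two copies of $\R\oplus\cO(1)$ and two trivial real lines, each of index $-1$. So $A_0$ has index $-4$. For $p=3$ the framing adds $\dim\U(2)=4$, and the index is $12\kappa$ plus a constant. This gives the dimension $4j$.

Finally, a regular instanton of index $-4$ has a stabilizer of dimension at least $4$. It is therefore $\cO(k)\oplus\cO(l)\oplus\cO(l)$ with $k+2l=1$, and \eqref{energy} forces $l=0$.
\end{proof}

Let $\mathcal A$ be the space of connections on this bundle over the compact manifold $Z$, and let $\mathcal G$ be the gauge group modulo its finite center. The classes $\mu(a_2)$ and $\mu(S_{(r)})$ come from the equivariant cohomology $H^*_{\mathcal G}(\mathcal A)$. By the slice theorem, the orbit of $A_0$ has an invariant open neighborhood $\mathcal U$ which retracts equivariantly onto it. Thus $H^*_{\mathcal G}(\mathcal U)=H^*(B\U(2))$.

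Over $B\U(2)\times S$, the Chern roots of $\mathbb P$ are $x_1+\frac23h$, $x_2-\frac13h$ and $x_3-\frac13h$, where $\sum x_i=0$ and $h[S]=1$. Since the roots sum to zero, $c_2$ is $-\frac12$ times the sum of their squares, and $c_3$ is $\frac13$ times the sum of their cubes. On $\mathcal U$ we therefore have
\[
 \mu(a_2)=-\tfrac12\textstyle\sum x_i^2,\qquad \mu(S_{(2)})=-x_1,\qquad \mu(S_{(3)})=-x_1^2+\tfrac13\textstyle\sum x_i^2.
\]
It follows that $\mu(R_S)$ vanishes on $\mathcal U$, and so it has a lift
\[
 \theta\in H^4_{\mathcal G}(\mathcal A,\mathcal U).
\]
Suppose an oriented 4-manifold $M$ parametrizes a family of connections on $Z$ which lie in $\mathcal U$ outside a compact subset of $M$. Then $\theta$ can be evaluated on $M$. The number $\theta[M]$ is invariant under homotopy and excision.

\begin{proof}[Proof of Proposition \ref{spheres}]
In both parts we stretch the neck between a neighborhood $Z$ of the sphere and its complement $X_0$. The hypotheses on $w$ allow us to make the moduli spaces on $X_0^+$ irreducible and regular.

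(i) The moduli spaces in question have dimension at most $8$, so they are compact. In any limit, the instanton on $Z^+$ has least energy and there is no bubble. Otherwise the index left for $X_0^+$ would be at most $8-12$. Hence, for the class $w-E$ and a long neck, the whole moduli space restricts into $\mathcal U$, and $\mu(R_E)$ vanishes on it. For the class $w$, it restricts into the analogous neighborhood of the trivial connection. There $\mathbb P$ is pulled back from $B\SU(3)$, so $\mu(E_{(2)})=\mu(E_{(3)})=0$.

(ii) Changing $w$ mod $3$, we may assume that $w\cdot S=1$. Let $z$ be a monomial with supports in $X_0$. By (F1), both sides vanish unless cutting down by $z$ gives a space $M$ of expected dimension $4$ for the class $w$. Let $M_0$ be the zero-dimensional space on $X_0^+$ with limit $\xi_1$, cut down by $z$. Let $F$ be the four-dimensional framed moduli space on $Z^+$.

Since the $\xi_j$ have isomorphic adjoint bundles, the index on $X_0^+$ is $12\kappa$ plus a constant. So any loss of energy lowers the dimension of a cut-down space. In particular $M_0$ is finite. We compute both sides in terms of $M_0$.

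\smallskip
{\it Step 1: $\rD_{X,w-S}(z)=\#M_0$.} The class $w-S$ agrees with $w$ on $X_0$ and has degree $4$ on $S$. Its instantons on $Z^+$ are those of Lemma \ref{local}, tensored with $\cO(1)$. In a limit of points of the zero-dimensional cut-down space, the instanton on $Z^+$ has least energy and no other energy is lost. It is therefore $A_0\otimes\cO(1)$. This has limit $\xi_1$, and its framed moduli space is a regular point. Gluing identifies the cut-down space with $M_0$, and we orient $M_0$ by this identification.

\smallskip
{\it Step 2: the part of $M$ outside $\mathcal U$.} Consider a limit of points of $M$ whose component on $Z^+$ has energy $\frac19+\frac j3$. The component on $X_0^+$ lies in a cut-down space of dimension at most $4-4j$, and the inequality is strict if any other energy is lost. So there are two possibilities. Either $j=0$, and the restrictions to $Z$ converge to $A_0$, or $j=1$, and the limit is a point of $M_0\times F$. (A bubble in $Z$ would cost $12$ dimensions, so there is none.)

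Similarly, a divergent sequence in $F$ loses energy and cannot bubble, so it converges to $A_0$ on $Z$. Hence there is a compact domain $F'\subset F$ whose interior contains all the points which do not restrict into $\mathcal U$. For long necks, gluing embeds $M_0\times F'$ in $M$, and by the preceding paragraph every point outside the image restricts into $\mathcal U$. On $Z$, the glued family is close to the original one. Excision and homotopy invariance give
\[
 \theta[M]=c\cdot\#M_0,\qquad\text{where } c=\theta[F].
\]
The orientation of $F$ here compares the gluings of $F$ and of $A_0\otimes\cO(1)$. By excision for determinant lines, it depends only on $Z$. So $c$ is universal.

\smallskip
{\it Step 3: $\rD_{X,w}(R_Sz)=\theta[M]$.} This is immediate if $M$ is compact. In general, fix a long neck. By the dimension count, a divergent sequence in $M$ forms a single bubble, which removes conditions of total degree $8$. Its limit lies in one of finitely many zero-dimensional cut-down spaces, each of which is finite. The count of Step 2, with $0$ in place of $4$, shows that these finitely many limits restrict into $\mathcal U$ if the neck is long enough.

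Let $\mathcal B\subset\mathcal A/\mathcal G$ be the open set of irreducible connections on which the conditions representing $R_S$ are defined. Generically, none of these limits satisfies the conditions. Choose a disjoint union $O\subset\mathcal B\cap(\mathcal U/\mathcal G)$ of contractible neighborhoods of the limits, on which the conditions are never satisfied. Then $M$ maps into $O$ outside a compact set. The conditions define a lift of $\mu(R_S)$ to $H^4(\mathcal B,O)$, whose value on $M$ is $\rD_{X,w}(R_Sz)$. The class $\theta$ defines a second lift. The two lifts agree because $H^3(O)=0$.

\smallskip
Together, the three steps give $\rD_{X,w}(R_Sz)=c\,\rD_{X,w-S}(z)$.
\end{proof}

\section{A Question}\label{questions}

The description of the flat connections on the 3-torus, and hence the idea behind the product formula, is the same in every rank. The features special to rank three are Proposition \ref{spheres}(ii) and the fact that it closes up into the system \eqref{system}.

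\begin{question}
For $N\geq4$, do the relations for $(-3)$-spheres, taken for all residues of $w\cdot S$ mod $N$, determine the $\U(N)$-polynomial invariants of $E(3)$ from finitely many initial values?
\end{question}

\end{document}
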